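\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Infinitesimal martingale representations for non-monotone information beyond jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When data can be deleted, conditional expectations given the current information are no longer martingales. Christiansen split them into an infinitesimal forward martingale and an infinitesimal backward martingale, for information generated by a marked point process with an integrable number of jumps. He left open a general theory as well as necessary conditions. We prove the representation for all bounded claims under a single condition, which limits the rate at which forgotten information is recovered. It covers Markov processes, their finite entropy perturbations, marked point processes with deletions, and dependent combinations of these. In the point process framework we replace the moment assumption by a condition that is necessary and sufficient for the defining limits to exist. Examples show that the representation fails without assumptions, and that it fails for some integrable claims under the original assumption.
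\end{abstract}

\section{Introduction}

A bank or an insurer holding the information $\G_t$ at time $t\in[0,T]$ values a discounted claim $\xi$ by $\E[\xi|\G_t]$. As long as nothing is forgotten, this value process is a martingale. Data protection rules and Markovian model simplifications lead to families $\G=(\G_t)$ that are not increasing, and then the martingale property is lost. As a substitute, Christiansen (2021) proposed the representation
\begin{align}\label{Rep}
\E[\xi|\G_t]-\E[\xi|\G_0]=F_t-B_t,
\end{align}
where
\begin{align}\label{Lim}\begin{split}
F_t&=\lim\sum_k\big(\E[\xi|\G_{[t_k,t_{k+1}]}]-\E[\xi|\G_{t_k}]\big),\\
B_t&=\lim\sum_k\big(\E[\xi|\G_{[t_k,t_{k+1}]}]-\E[\xi|\G_{t_{k+1}}]\big).
\end{split}\end{align}
Here $\G_{[s,t]}:=\sigma(\G_u:s\le u\le t)$, and the limits run over partitions of $[0,t]$ with vanishing mesh. The process $F$ collects the effect of new information and should be an infinitesimal forward martingale. The process $B$ collects the effect of lost information and should be an infinitesimal backward martingale.

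The main result of that paper, its Theorem 6.1, gives \eqref{Rep} with explicit $F$ and $B$ when $\G$ is generated by a marked point process with deletions whose number of jumps has finite expectation.\footnote{Numbered statements of Christiansen (2021) refer to the version arXiv:1811.00952.} Two problems are left open there: a theory for other drivers, and necessary conditions for the existence of the limits. The first problem arises already in simple models.

\begin{example}[Auto-deletion of a continuous data stream]\label{ExWindow}
A tracker records a Brownian signal $W$ and erases all records older than $\delta$, so that $\G_t=\sigma(W_v-W_u:(t-\delta)^+\le u\le v\le t)$. After time $\delta$, information is gained and lost at every instant.
\end{example}

\begin{example}[Credit ratings with a market factor]\label{ExCredit}
A firm value follows $\d X_t=b_t\,\d t+\d W_t$ with a bounded, path-dependent drift. The rating $\Gamma$ is a jump process that may depend on the history of $X$ and on hidden variables, such as a default barrier. An analyst who treats the model as if it were Markovian uses $\G_t=\sigma(X_t,\Gamma_t)$.
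\end{example}

This paper addresses both problems.
\begin{itemize}
\item \emph{A general theory.} We introduce a condition on $\G$, called integrable recall, that refers to no driving process. Under it, for every bounded $\xi$, the limits \eqref{Lim} exist in $L^1$, do not depend on the partitions, and are infinitesimal martingales (Theorem \ref{Main}). The condition holds whenever $\G_t=\sigma(X_t,\Gamma_t)$, where $X$ is Markovian in the underlying filtration up to an equivalent change of measure of finite entropy, and $\Gamma$ is any adapted pure jump process with an integrable number of jumps (Proposition \ref{Class}). No independence is needed. Christiansen's framework is the case of constant $X$.
\item \emph{The exact condition for point processes.} In Christiansen's framework without the moment assumption, we give a necessary and sufficient condition for the limits \eqref{Lim} to exist for all bounded $\xi$. When it holds, we determine exactly the non-negative integrable $\xi$ for which they exist (Theorem \ref{Jump}).
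\item \emph{Assumptions cannot be avoided.} For a non-explosive point process a bounded claim may have no representation \eqref{Rep} by infinitesimal martingales at all. The same can happen for an integrable claim when the number of jumps is integrable (Example \ref{ExNo}). Hence Christiansen's Theorem 6.1, which is stated for all integrable $\xi$, needs an additional hypothesis for unbounded claims. Theorem \ref{Jump} supplies one.
\end{itemize}
We do not obtain a necessary and sufficient condition for arbitrary $\G$. Example \ref{ExEnergy} shows that the most obvious necessary condition is not sufficient.

Christiansen \& Furrer (2021) apply the infinitesimal approach to Thiele's equation and stay within the jump process framework. The non-monotone information in Pardoux \& Peng (1994) is Markovian and therefore covered here. Differences of forward and backward martingales go back to Lyons \& Zheng (1988), who treat functions of symmetric Markov processes, and finite entropy as a tool for reversing non-Markovian diffusions is due to F\"ollmer (1985). Two ideas in our proof have predecessors. For noises, sums like \eqref{Lim} form a decreasing family of orthogonal projections that converges to the projection onto the first chaos, see Tsirelson (2004). Bounds for the drift that a martingale acquires in a larger filtration belong to the theory of enlargement of filtrations, see Yor (1985) and Ankirchner et al.~(2006, 2007). Without the Markov property the addends in \eqref{Lim} are not orthogonal, and refining a partition creates a drift. Our main task is to show that this drift vanishes in the limit.

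Section 2 fixes notation and Section 3 introduces integrable recall. Sections 4 and 5 provide a maximal inequality and the drift estimates. The general theorem is proved in Section 6. Section 7 treats marked point processes, and Section 8 contains examples.

\section{The infinitesimal approach}

Let $(\Omega,\mathcal A,P)$ be a complete probability space with a complete, right-continuous filtration $\F=(\F_t)_{t\le T}$, and let $\G_t\subseteq\F_t$ be complete sigma-algebras. Generated sigma-algebras are always completed. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2$ and $L^1$. For $I=[s,t]$ and a process $X$ we set $X(I):=X_t-X_s$ and
\begin{gather*}
\E_{s,t}:=\E[\,\cdot\,|\G_{[s,t]}],\qquad \E_s:=\E_{s,s},\qquad D_I:=\E_{s,t}-\E_s,\qquad \bar D_I:=\E_{s,t}-\E_t,\\
q_I(g):=\|D_Ig\|^2+\|\bar D_Ig\|^2.
\end{gather*}
The operators $D_I$ and $\bar D_I$ are orthogonal projections in $L^2$, and
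\begin{align}\label{FB}
D_I-\bar D_I=\E_t-\E_s,\qquad \|D_Ig\|^2-\|\bar D_Ig\|^2=\|\E_tg\|^2-\|\E_sg\|^2.
\end{align}
For a partition $\T$ we write $|\T|$ for its mesh, $I\in\T$ for its intervals, and $\T\subseteq\T'$ if $\T'$ refines it. Let
\begin{align*}
\Sigma^\T(X):=\sum_{[s,t]\in\T}\E_s[X_t-X_s],\qquad \bar\Sigma^\T(X):=\sum_{[s,t]\in\T}\E_t[X_t-X_s].
\end{align*}

\begin{definition}[infinitesimal martingales]\label{DefIM}
Let $X(I)$ be integrable and $\G_I$-measurable for every interval $I$. We call $X$ an infinitesimal forward martingale (IF-martingale) if $\Sigma^{\T_n}(X)\to0$ in probability for each $t\le T$ and each increasing sequence of partitions $\T_n$ of $[0,t]$ with $|\T_n|\to0$. Infinitesimal backward martingales (IB-martingales) are defined in the same way with $\bar\Sigma$.
\end{definition}

This is Christiansen's definition, except that he uses almost sure limits. Our general theorem gives convergence in $L^1$, along all sequences with vanishing mesh. From now on partitions are partitions of $[0,T]$ unless stated otherwise.

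\section{Information with integrable recall}

An observer who remembers the period $[r,s]$ may learn something about the forgotten past by watching a little longer. The following condition limits how much.

\begin{definition}[integrable recall]
We say that $\G$ has integrable recall if there is an increasing right-continuous process $H$ with $H_0=0$ and $\E[H_T]<\infty$ such that
\begin{align}\label{H}
\|\E_{r,t}g-\E_{r,s}g\|^2\le\E\big[\big(g^2+\E_{r,s}[g^2]\big)(H_t-H_s)\big]
\end{align}
for all $r\le s\le t$ and all bounded $\F_s$-measurable $g$.
\end{definition}

We call a family $\mathcal H_t\subseteq\F_t$ \emph{Markovian} if $\F_s$ and $\mathcal H_{[s,T]}$ are conditionally independent given $\mathcal H_s$ for each $s$. Condition \eqref{H} holds with $H=0$ exactly when $\G$ is Markovian. This includes $\G=\F$, decreasing families, $\G_t=\sigma(X_t)$ for a Feller process $X$ in its own filtration, and Example \ref{ExWindow}.

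\begin{proposition}\label{Class}
Let $\mathcal H$ be Markovian under a probability measure $Q\sim P$ with $\E[\log(\d P/\d Q)]<\infty$. Let $\Gamma$ be an $\F$-adapted process in a Polish space with right-continuous, piecewise constant paths, and suppose that its number $N_t$ of jumps up to time $t$ satisfies $\E[N_T]<\infty$. Then $\G_t:=\mathcal H_t\vee\sigma(\Gamma_t)$ has integrable recall.
\end{proposition}

\begin{proof}
Let $Z_t:=\E_Q[\d P/\d Q|\F_t]$. Under $P$ the process $1/Z$ is a martingale, so $\log Z$ is a submartingale. It is of class (D), because $\log Z_t\le\E[\log(\d P/\d Q)|\F_t]$ and $P(\inf_tZ_t\le x)\le x$. Let $\Phi$ be the increasing process in its Doob--Meyer decomposition. We verify \eqref{H} for $H:=51(\Phi+N)$.

Fix $r\le s\le t$ and $g$, and put $I:=[s,t]$, $f:=g-\E_{r,s}g$ and $\mathcal K:=\G_{[r,s]}\vee\mathcal H_{[s,t]}$. The measure $\d R:=Z_s\,\d Q$ agrees with $P$ on $\F_s$ and has the same conditional probabilities given $\F_s$ as $Q$. Since $\mathcal H_s\subseteq\G_{[r,s]}\subseteq\F_s$, the Markov property gives
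\begin{align}\label{CI}
\E_R[f|\mathcal K]=0,\qquad \E_R[f^2|\mathcal K]=\E_{r,s}[f^2].
\end{align}
The event $C:=\{N(I)=0\}$ lies in $\G_I$, and the traces of $\G_{[r,t]}$ and $\mathcal K$ on $C$ coincide. Hence $\E_{r,t}f=a/w$ on $C$, where
\begin{align*}
\ell:=\one_CZ_t/Z_s,\qquad a:=\E_R[f\ell|\mathcal K],\qquad w:=\E_R[\ell|\mathcal K].
\end{align*}
Let $v:=\min(1,\sqrt w)$ and $U:=(1-\sqrt\ell)^2$. By \eqref{CI} we have $a=\E_R[f(\sqrt\ell-v)(\sqrt\ell+v)|\mathcal K]$, so the Cauchy--Schwarz inequality yields $a^2\le4w\,\E_R[f^2(\sqrt\ell-v)^2|\mathcal K]$. Jensen's inequality gives $(1-v)^2\le\E_R[U|\mathcal K]$. Using \eqref{CI} again, we obtain
\begin{align*}
\E[\one_C(\E_{r,t}f)^2]=\E_R[\one_{\{w>0\}}a^2/w]\le8\,\E_R\big[f^2U+f^2(1-v)^2\big]\le8\,\E_R\big[(f^2+\E_{r,s}[f^2])U\big].
\end{align*}
With $x=Z_t/Z_s$ we have $U\le2(1-\sqrt x)^2+2x\one_{C^c}$ and $(1-\sqrt x)^2\le x\log x-x+1$. Therefore
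\begin{align*}
\E_R[U|\F_s]\le2\,\E[\Phi(I)+N(I)|\F_s].
\end{align*}
On the complement of $C$ we use $\E[\one_{C^c}(\E_{r,t}f)^2]\le\E[f^2N(I)]$. Adding the two estimates and noting that $f^2+\E_{r,s}[f^2]\le3(g^2+\E_{r,s}[g^2])$ proves \eqref{H}.
\end{proof}

By Girsanov's theorem this covers Example \ref{ExCredit} if the number of rating changes is integrable. The process $H$ enters \eqref{H} only through $\E[H_t-H_s|\F_s]$. In that example it can therefore be taken deterministic if $N$ has a bounded $\F$-intensity.

\section{Projections along partitions}

In Sections 4 to 6 we assume \eqref{H}. We write $h(I):=\E[H(I)]$, and $c$ denotes constants that depend only on $\E[H_T]$.

Let $|g|\le1$, $m_t:=\E[g|\F_t]$ and $r\le s\le t$. Replacing $g$ by $(m_t-m_s)+m_s$ and applying \eqref{H} to $m_s$, we get
\begin{align}\label{RC}
\|\E_{r,t}g-\E_{r,s}g\|\le\|m_t-m_s\|+\sqrt{2h([s,t])}.
\end{align}
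The right hand side does not depend on $r$ and tends to zero as $t\downarrow s$. So the \emph{local filtrations} $(\G_{[r,u]})_{u\ge r}$ satisfy the usual conditions, and the general theory of processes applies to them, see Dellacherie \& Meyer (1982, Chapters VI and VII).

A process on $(0,T]$ is called $\T$-predictable if, for each $[s,t]\in\T$, its restriction to $(s,t]$ is predictable for $(\G_{[s,u]})_u$. Optional processes, the predictable and optional projections $p_\T$ and $o_\T$, and dual predictable projections are likewise defined interval by interval. For a random variable $g$ and $u\in(s,t]$, the process $o_\T g$ is the c\`adl\`ag martingale $\E_{s,u}g$, and $p_\T g$ is its left limit. If $\T\subseteq\T'$, then $\T'$-predictable processes are $\T$-predictable and $p_{\T'}p_\T=p_{\T'}$. The same holds in the optional case.

Let $\mathbb L$ be the Hilbert space of measurable processes $f$ that vanish outside countably many graphs of random times and satisfy $\|f\|_{\mathbb L}^2:=\E[\sum_uf_u^2]<\infty$. The projections of such a process are carried by countably many graphs of stopping times or predictable times, respectively, and at these times they are conditional expectations. Hence $o_\T$ and $p_\T$ are orthogonal projections in $\mathbb L$. Their ranges decrease under refinement, so
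\begin{align}\label{Net}
o_\T f\text{ and }p_\T f\text{ converge in }\mathbb L\text{ along the net of partitions},\quad f\in\mathbb L.
\end{align}
The limit of $p_\T f$ is $\T$-predictable for every $\T$.

The main result of this section replaces Doob's inequality.

\begin{proposition}\label{Max}
Let $a<b$ be points of $\T$ and $J:=[a,b]$. For $|g|\le1$ and $0<\theta\le1$,
\begin{align*}
P\Big(\sup_{a<u\le b}|(p_\T g)_u-\E_ag|>\theta\Big)\le c\,\theta^{-2}\big(q_J(g)+h(J)\big).
\end{align*}
\end{proposition}

The proof needs the following energy estimates.

\begin{lemma}\label{Energy}
Let $a=t_0<\dots<t_n=b$, $J:=[a,b]$ and $I_k:=[t_k,t_{k+1}]$.
\begin{enumerate}[(i)]
\item If $|g|\le1$, then $\sum_kq_{I_k}(g)\le3q_J(g)+8h(J)$.
\item If $|\psi_k|\le1$, $\psi_n=0$ and $v:=\sum_k\|\psi_{k+1}-\psi_k\|_1$, then $\sum_kq_{I_k}(\psi_k)\le10v+8h(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_0,\dots,\psi_n$ be any random variables bounded by $1$. We have
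\begin{align}\label{Split}
D_{I_k}\psi_k=D_{I_k}(\E_{a,t_{k+1}}-\E_{a,t_k})\psi_k+D_{I_k}\E_{a,t_k}\psi_k.
\end{align}
The squared norm of the first term is at most
\begin{align*}
\|\E_{a,t_{k+1}}\psi_{k+1}\|^2-\|\E_{a,t_k}\psi_k\|^2+2\|\psi_{k+1}-\psi_k\|_1,
\end{align*}
and that of the second term is at most $2h(I_k)$ by \eqref{H}. Summation gives the first of the following inequalities, and \eqref{FB} gives the second by the same telescoping:
\begin{align*}
\sum_k\|D_{I_k}\psi_k\|^2&\le2\|\E_{a,b}\psi_n\|^2-2\|\E_a\psi_0\|^2+4v+4h(J),\\
\sum_k\|\bar D_{I_k}\psi_k\|^2&\le\sum_k\|D_{I_k}\psi_k\|^2+\|\E_a\psi_0\|^2-\|\E_b\psi_n\|^2+2v.
\end{align*}
Thus
\begin{align*}
\sum_kq_{I_k}(\psi_k)\le4\|\E_{a,b}\psi_n\|^2-3\|\E_a\psi_0\|^2-\|\E_b\psi_n\|^2+10v+8h(J),
\end{align*}
which contains both assertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Max}]
Let $t_0<\dots<t_n$ be the points of $\T$ in $J$, and put $Y_k:=\E_{t_k}g$ and $\varepsilon:=q_J(g)+h(J)$. Let $\rho$ be the first $k$ with $|Y_k-Y_0|>\theta/2$, let $\pi:=P(\rho<\infty)$, and set $\psi_k:=\operatorname{sign}(Y_\rho-Y_0)\one_{\{k<\rho<\infty\}}$. Then $\psi_n=0$ and $v=\pi$. By \eqref{FB}, the Cauchy--Schwarz inequality and Lemma \ref{Energy},
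\begin{align*}
\frac{\theta\pi}2\le\sum_k\E[\psi_k(Y_{k+1}-Y_k)]=\sum_k\E\big[D_{I_k}\psi_k\,D_{I_k}g-\bar D_{I_k}\psi_k\,\bar D_{I_k}g\big]\le c\sqrt{(\pi+\varepsilon)\varepsilon}.
\end{align*}
Hence $\pi\le c\varepsilon/\theta^2$. By Doob's inequality, the probability that $|p_\T g-Y_k|$ exceeds $\theta/2$ on $(t_k,t_{k+1}]$ for some $k$ is at most $4\theta^{-2}\sum_k\|D_{I_k}g\|^2\le c\varepsilon/\theta^2$.
\end{proof}

\section{Local compensators}

A \emph{$\T$-martingale} is a c\`adl\`ag process $L$ with $L_0=0$ such that $(L_u-L_s)_{u\in[s,t]}$ is a square-integrable martingale for $(\G_{[s,u]})_u$ on each $[s,t]\in\T$. We set $\|L\|_\T^2:=\sum_{I\in\T}\|L(I)\|^2$. Passing to a coarser partition enlarges the local filtrations, and $L$ then acquires a compensator.

\begin{lemma}\label{Drift}
Let $\T\subseteq\T'$ and let $L$ be a $\T'$-martingale. Then $L=\tilde L+A$, where $\tilde L$ is a $\T$-martingale with $\|\tilde L\|_\T\le\|L\|_{\T'}$, and $A$ has integrable variation, $\T$-predictable increments and jumps $\Delta A=p_\T\Delta L$. For bounded $\T$-predictable $\phi$,
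\begin{align}\label{DriftEst}
\Big|\E\int\phi\,\d A\Big|^2\le\|L\|_{\T'}^2\;\E\int\big(\phi^2+p_{\T'}(\phi^2)\big)\,\d H,
\end{align}
and the left hand side is zero if $\phi$ is $\T'$-predictable. Moreover,
\begin{align}\label{Sup}
\E\int|\d A|\le c\|L\|_{\T'},\qquad\E\Big[\sup_u|L_u|\Big]\le c\|L\|_{\T'}.
\end{align}
\end{lemma}

\begin{proof}
Let $\phi=\sum_jg_j\one_{(u_j,u_{j+1}]}$, where the grid $(u_j)$ refines $\T'$ and $g_j$ is bounded and $\F_{u_j}$-measurable. Let $r_j$ be the last point of $\T'$ with $r_j\le u_j$. Then
\begin{align*}
\E[g_j(L_{u_{j+1}}-L_{u_j})]=\E\big[(\E_{r_j,u_{j+1}}g_j-\E_{r_j,u_j}g_j)(L_{u_{j+1}}-L_{u_j})\big].
\end{align*}
The Cauchy--Schwarz inequality and \eqref{H} give
\begin{align}\label{Simple}
\Big|\E\int\phi\,\d L\Big|^2\le\|L\|_{\T'}^2\sum_j\E\big[(g_j^2+\E_{r_j,u_j}[g_j^2])(H_{u_{j+1}}-H_{u_j})\big].
\end{align}
In particular, on each interval of $\T$ the increments of $L$ form a quasimartingale in the local filtration. By Rao's theorem they are the sum of a local martingale and a predictable process of integrable variation. This defines $\tilde L$ and $A$, and $\Delta A=p_\T\Delta L$. The quadratic variations of $\tilde L$ and $L$ have the same continuous part, and $\|\Delta\tilde L\|_{\mathbb L}=\|\Delta L-p_\T\Delta L\|_{\mathbb L}\le\|\Delta L\|_{\mathbb L}$. So $\tilde L$ is a $\T$-martingale with $\|\tilde L\|_\T\le\|L\|_{\T'}$.

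For simple $\T$-predictable $\phi$ we have $\E\int\phi\,\d A=\E\int\phi\,\d L$, which is zero if $\phi$ is $\T'$-predictable. Refining the grid in \eqref{Simple} with $\phi$ fixed yields \eqref{DriftEst} by dominated convergence. Both statements extend to bounded $\phi$, because simple processes are dense in $L^2$ of the finite measure $S\mapsto\E\int\one_S|\d A|+\E\int(\one_S+p_{\T'}\one_S)\,\d H$ on the respective predictable sigma-algebra. Taking $\phi=\d A/|\d A|$ gives the first bound in \eqref{Sup}. The second follows from the first and Doob's inequality if we choose $\T=\{0,T\}$.
\end{proof}

Now fix $\xi$ with $|\xi|\le1$. Let $F^\T$ be the $\T$-martingale with
\begin{align*}
F^\T_u-F^\T_s=\E_{s,u}\xi-\E_s\xi,\qquad u\in[s,t]\in\T.
\end{align*}
At the points of $\T$ it equals the first sum in \eqref{Lim}. Its jumps are $\Delta F^\T=o_\T\xi-p_\T\xi$, and by Lemma \ref{Energy}
\begin{align}\label{e}
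e(\T):=\|F^\T\|_\T^2=\sum_{I\in\T}\|D_I\xi\|^2=\E[\xi F^\T_T]\le c.
\end{align}
For $\T\subseteq\T'$ let $F^{\T'}=\tilde L+A$ be the decomposition of Lemma \ref{Drift}, and let $V_I$ be the variation of $A$ on $I\in\T$. We call a quantity \emph{negligible} if for each $\varepsilon>0$ there is a partition $\T_0$ such that its modulus is at most $\varepsilon$ whenever $\T_0\subseteq\T\subseteq\T'$.

For the total variation of $A$ we have only the bound \eqref{Sup}. The next result shows that this variation cannot concentrate on few intervals, and that this forces cancellation.

\begin{proposition}\label{Key}
For each $C\ge1$ the following quantities are negligible, where sums run over $I\in\T$:
\begin{enumerate}[(i)]
\item the supremum of $\sum_I\E[V_I\one_{b_I}]$ over all events $b_I$ with $\sum_IP(b_I)\le C$;
\item the supremum of $|\sum_I\E[g_IA(I)]|$ over all random variables $|g_I|\le1$ with $\sum_Iq_I(g_I)\le C$;
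\item $\E[\sup_u|A_u|]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $0<\theta<1$ and put $\delta:=\theta^3/C$.

\emph{Step 1: separating the large predictable jumps of $H$.} Let $H'$ be $H$ with all jumps above some level removed, the level being so high that $\E[H_T-H'_T]\le\theta$. Then $\Delta H'\in\mathbb L$. Let $\lambda$ be the limit of $p_\T\Delta H'$ from \eqref{Net}, and let $S:=\{\lambda>\delta\}$. This set is $\T$-predictable for every $\T$, and $\one_S\in\mathbb L$.

Choose $\T_1$ with $\|p_{\T_1}\Delta H'-\lambda\|_{\mathbb L}^2\le\theta\delta$, and let $\Lambda$ be the dual $\T_1$-predictable projection of $\int\one_{S^c}\,\d H'$. Its jumps are $\Delta\Lambda=\one_{S^c}\,p_{\T_1}\Delta H'$. Wherever $\Delta\Lambda>2\delta$ we have $\lambda\le\delta$ and thus $\Delta\Lambda\le2(p_{\T_1}\Delta H'-\lambda)^2/\delta$. The expected sum of these jumps is therefore at most $2\theta$. Let $\Lambda'$ be $\Lambda$ without them. Since $\Lambda'$ has jumps of size at most $2\delta$, there is $\T_0\supseteq\T_1$ with
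\begin{align*}
\E\big[\Lambda'_T\,\one_{\{\max_{I\in\T_0}\Lambda'(I)>3\delta\}}\big]\le\theta.
\end{align*}
For $\T\supseteq\T_0$ and every $\T$-predictable $0\le\chi\le1$ we conclude that
\begin{align}\label{Diffuse}
\E\int\chi\one_{S^c}\,\d H\le3\theta+\E\int\chi\,\d\Lambda'\le c\theta+3\delta\sum_{[s,t]\in\T}P\Big(\sup_{(s,t]}\chi>2\theta\Big).
\end{align}

\emph{Step 2: the compensator outside $S$.} Let $\beta$ be the process that equals $\one_{b_I}$ on $(s,t]$ for each $I=[s,t]\in\T$. We have $q_I(\one_{b_I})\le2P(b_I)$ and $P(\E_s\one_{b_I}>\theta)\le P(b_I)/\theta$. By Proposition \ref{Max}, the sum in \eqref{Diffuse} is at most $cC/\theta^2$, both for $\chi=p_\T\beta$ and for $\chi=p_{\T'}\beta$. Hence
\begin{align*}
\E\int(p_\T\beta+p_{\T'}\beta)\one_{S^c}\,\d H\le c\theta.
\end{align*}
The process $\phi:=\one_{S^c}(p_\T\beta)\,\d A/|\d A|$ satisfies $\phi^2\le\one_{S^c}p_\T\beta$ and $p_{\T'}(\phi^2)\le\one_{S^c}p_{\T'}\beta$. So \eqref{DriftEst} and \eqref{e} yield
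\begin{align*}
\E\int\beta\one_{S^c}|\d A|=\E\int\phi\,\d A\le c\sqrt\theta.
\end{align*}

\emph{Step 3: the compensator on $S$.} The set $S$ has finite sections. Since $p_\T\Delta F^\T=0$, we have $\one_S\Delta A=p_\T(\one_S\Delta F^{\T'}-\one_S\Delta F^\T)$ and hence
\begin{align*}
\E\int\one_S|\d A|\le\|\one_S\|_{\mathbb L}\,\|\one_S\Delta F^{\T'}-\one_S\Delta F^\T\|_{\mathbb L}.
\end{align*}
This is negligible, because $\one_S\Delta F^\T=(o_\T-p_\T)(\one_S\xi)$ converges by \eqref{Net}. As $\sum_I\E[V_I\one_{b_I}]=\E\int\beta|\d A|$ and $\theta$ is arbitrary, (i) follows.

(ii) Let $\gamma$ equal $g_I$ on $(s,t]$ for each $I=[s,t]\in\T$. By Lemma \ref{Drift},
\begin{align*}
\sum_I\E[g_IA(I)]=\E\int p_\T\gamma\,\d A=\E\int(p_\T\gamma-p_{\T'}\gamma)\,\d A.
\end{align*}
Let $b_I$ be the event that $|p_\T\gamma-p_{\T'}\gamma|$ exceeds $2\theta$ somewhere on $(s,t]$. Proposition \ref{Max} gives $\sum_IP(b_I)\le cC/\theta^2$. By \eqref{Sup}, the displayed expression has modulus at most $c\theta+2\sum_I\E[V_I\one_{b_I}]$. Now apply (i) and let $\theta\downarrow0$.

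(iii) Let $t_k$ be the points of $\T$. Then $\sup_u|A_u|\le\max_k|A_{t_k}|+\max_IV_I$. We have $\E[\max_IV_I]\le\theta+\sum_I\E[V_I\one_{\{V_I>\theta\}}]$ and $\sum_IP(V_I>\theta)\le c/\theta$, so $\E[\max_IV_I]$ is negligible by (i). Let $\rho$ be the first index that maximizes $|A_{t_k}|$, and put $\psi_k:=\operatorname{sign}(A_{t_\rho})\one_{\{k<\rho\}}$. Then $\max_k|A_{t_k}|=\sum_k\psi_kA(I_k)$, and $\sum_kq_{I_k}(\psi_k)\le c$ by Lemma \ref{Energy}(ii). So (ii) applies.
\end{proof}

\section{Infinitesimal martingale representations}

\begin{theorem}\label{Main}
Suppose that $\G$ has integrable recall, and let $\xi$ be bounded. Then there is a c\`adl\`ag $\F$-semimartingale $F$ such that
\begin{align}\label{Conv}
\E\Big[\sup_{t\le T}|F^\T_t-F_t|\Big]\to0\quad\text{as }|\T|\to0.
\end{align}
Both limits in \eqref{Lim} exist in $L^1$ and satisfy \eqref{Rep}. The process $F$ is an IF-martingale and $B$ is an IB-martingale, and the sums in Definition \ref{DefIM} tend to zero in $L^1$ as the mesh tends to zero. If $H$ can be chosen deterministic, the same holds for all $\xi\in L^2$.
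\end{theorem}

For Markovian $\G$ it follows that $\E[F_t-F_s|\F_s]=0$ and $\E[B_t-B_s|\G_{[t,T]}]=0$, since the approximating sums have these properties. For $\G=\F$ we get $B=0$.

\begin{proof}
Assume first that $|\xi|\le1$.

\emph{Step 1: convergence under refinement.} Let $\T\subseteq\T'$ and $F^{\T'}=\tilde L+A$ as before. The process $R:=\tilde L-F^\T$ is a $\T$-martingale, and $F^{\T'}-F^\T=R+A$. Since $D_I\tilde L(I)=\tilde L(I)$, equation \eqref{e} gives
\begin{align*}
\sum_{I\in\T}\E[\tilde L(I)F^\T(I)]=\E[\xi\tilde L_T]=e(\T')-\E[\xi A_T].
\end{align*}
Together with $\|\tilde L\|_\T^2\le e(\T')$ this yields
\begin{align}\label{Mono}
0\le\|R\|_\T^2\le e(\T)-e(\T')+2\,\E[\xi A_T].
\end{align}
The last term is negligible by Proposition \ref{Key}(iii). Therefore the bounded net $e(\T)$ satisfies $\limsup e\le\liminf e$ and converges. Returning to \eqref{Mono}, we see that $\|R\|_\T$ is negligible. By \eqref{Sup} and Proposition \ref{Key}(iii), so is $\E[\sup_t|F^{\T'}_t-F^\T_t|]$.

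Hence \eqref{Conv} holds along the net of partitions for some c\`adl\`ag $F$. Each $F(I)$ is $\G_I$-measurable, because this is true for $F^\T(I)$ once $\T$ contains the end points of $I$. By \eqref{Simple} and \eqref{e}, $F$ is an $\F$-quasimartingale and thus a semimartingale. We define $B$ by \eqref{Rep}, so that $B(I)$ is $\G_I$-measurable as well. By \eqref{FB}, the second sum in \eqref{Lim} converges to $B_t$ whenever the first converges to $F_t$.

\emph{Step 2: the martingale properties under refinement.} For $I=[s,t]\in\T$ we have $F(I)-D_I\xi=B(I)-\bar D_I\xi$ and $\E_sD_I\xi=\E_t\bar D_I\xi=0$. Consequently,
\begin{align}\label{Err}
\Sigma^\T(F)=\Sigma^\T(F-F^\T),\qquad\bar\Sigma^\T(B)=\bar\Sigma^\T(F-F^\T).
\end{align}
Let $|g|\le1$, and put either $g_I:=\E_sg$ for all $I$ or $g_I:=\E_tg$ for all $I$. In both cases $q_I(g_I)\le\|\E_tg-\E_sg\|^2\le2q_I(g)$, so $\sum_Iq_I(g_I)\le c$ by Lemma \ref{Energy}. The expectations of $g\,\Sigma^\T(F^{\T'}-F^\T)$ and $g\,\bar\Sigma^\T(F^{\T'}-F^\T)$ are both of the form
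\begin{align*}
\sum_I\E[D_Ig_I\,R(I)]+\sum_I\E[g_IA(I)].
\end{align*}
The first sum has modulus at most $c\|R\|_\T$. The second is negligible, uniformly in $g$, by Proposition \ref{Key}(ii). Taking the supremum over $g$ and the limit in $\T'$ shows that both expressions in \eqref{Err} tend to zero in $L^1$ along the net.

\emph{Step 3: from refinement to mesh.} Given $\varepsilon>0$, choose $\T_0$ such that the expectation in \eqref{Conv} and the $L^1$-norms in \eqref{Err} are at most $\varepsilon$ for all $\T\supseteq\T_0$. Let $\mathcal S$ be a partition whose mesh is smaller than all gaps of $\T_0$, and let $\T:=\mathcal S\cup\T_0$. The increments of $F^{\mathcal S}$ and $F^\T$ differ only on the intervals $[a,t]$, where $a$ is a point of $\T_0$ inside some $[s,t]\in\mathcal S$. There they are the martingales $\E_{s,u}\xi-\E_{s,a}\xi$ and $\E_{a,u}\xi-\E_a\xi$. By \eqref{RC} and Doob's inequality,
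\begin{align*}
\E\Big[\sup_u|F^{\mathcal S}_u-F^\T_u|\Big]\to0\quad\text{as }|\mathcal S|\to0.
\end{align*}
This proves \eqref{Conv}. The right hand sides of \eqref{Err} for $\mathcal S$ and for $\T$ have the same addends, apart from at most three for each point of $\T_0$. Each of these tends to zero in $L^1$ by \eqref{Conv}. So $\Sigma^{\mathcal S}(F)$ and $\bar\Sigma^{\mathcal S}(B)$ tend to zero in $L^1$ as $|\mathcal S|\to0$. For partitions of $[0,t]$ we apply this with horizon $t$ in place of $T$.

\emph{Step 4: square-integrable claims.} If $H$ is deterministic, then \eqref{Split} and \eqref{H} give $e(\T)\le c\|\xi\|^2$, first for bounded $\xi$ and then by continuity for $\xi\in L^2$. So $\E[\sup_t|F^\T_t|]\le c\|\xi\|$ by \eqref{Sup}. With $g_I$ as in Step 2 and any $\T'\supseteq\T$, Lemma \ref{Energy}(i) gives
\begin{align*}
\Big|\sum_{I\in\T}\E[g_IF^{\T'}(I)]\Big|=\Big|\sum_{I\in\T}\;\sum_{I'\in\T',\,I'\subseteq I}\E[D_{I'}g_I\,D_{I'}\xi]\Big|\le c\|\xi\|.
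\end{align*}
Thus $F^\T$ and the expressions in \eqref{Err} are linear in $\xi$ and bounded uniformly in $\T$. All assertions extend to $L^2$ by density.
\end{proof}

\section{The jump process framework}

We now take the framework of Christiansen (2021, Section 3), but drop his moment assumption (3.1). We do not assume \eqref{H} either. The space $\Omega$ is Polish, $\mathcal A$ is its completed Borel sigma-algebra, and we work with Borel versions of all random variables. The $i$-th piece of information is a mark $\zeta_i$ in a Polish space, available during a random interval $[\tau_i,\sigma_i)$. On each path only finitely many $\tau_i$ lie in $[0,T]$. With
\begin{align*}
J_t:=\{i\in\mathbb N:\tau_i\le t<\sigma_i\},\qquad\zeta_M:=(\zeta_i)_{i\in M},\qquad\mathbb I^M_t:=\one_{\{J_t=M\}}
\end{align*}
for finite $M\subset\mathbb N$, the admissible information is $\G_t=\sigma(J_t,\zeta_{J_t})$. Let $N$ count the jumps of $J$, and let $N^M$ and $\bar N^M$ count its exits from and entries into $M$. Let $P_M$ be a regular conditional probability given $\zeta_M$, with expectation $\E_M$. For a random variable $\eta\ge0$ we define the random quantity
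\begin{align*}
\Theta(\eta):=\sum_M\int_{(0,T]}\mathbb I^M_{u-}\mathbb I^M_u\;\E_M[\eta\,N^M(\d u)].
\end{align*}
So $\Theta(1)$ is the expected number of exits from the current state, accumulated along the sojourns of the realized path.

For integrable $\xi$ we set, with elementary conditioning under $P_M$,
\begin{align*}
Y_t:=\sum_M\mathbb I^M_t\,\E_M[\xi|J_t=M],\qquad c_M(u):=\E_M[\xi|J_{u-}=J_u=M].
\end{align*}
Each index enters and leaves $J$ at most once. Hence for $M\ne M'$ there is at most one time $\tau^{MM'}\le T$ at which $J$ jumps from $M$ to $M'$. We set $\tau^{MM'}:=\infty$ if there is none. At $u=\tau^{MM'}$ let $\hat\xi_u:=\E[\xi|\tau^{MM'},\zeta_{M\cup M'}]$.

\begin{theorem}\label{Jump}
Let $\xi$ be integrable, and take the limits in \eqref{Lim} along any sequence of partitions with vanishing mesh.
\begin{enumerate}[(i)]
\item Almost surely on $\{\Theta(1+|\xi|)<\infty\}$ both limits exist, satisfy \eqref{Rep}, and are given by the absolutely convergent expressions
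\begin{align*}
F_t&=\int_{(0,t]}(\hat\xi_u-Y_{u-})\,N(\d u)-\sum_M\int_{(0,t]}\frac{\mathbb I^M_{u-}\mathbb I^M_u}{P_M(J_{u-}=M)}\,\E_M\big[(\xi-c_M(u))N^M(\d u)\big],\\
B_t&=\int_{(0,t]}(\hat\xi_u-Y_u)\,N(\d u)-\sum_M\int_{(0,t]}\frac{\mathbb I^M_{u-}\mathbb I^M_u}{P_M(J_u=M)}\,\E_M\big[(\xi-c_M(u))\bar N^M(\d u)\big].
\end{align*}
\item For $\xi=1/(1+N_T)$, the sums defining $F_T$ tend to $+\infty$ almost surely on $\{\Theta(1)=\infty\}$.
\item For $\xi\ge0$, they tend to $-\infty$ almost surely on $\{\Theta(1)<\infty,\ \Theta(\xi)=\infty\}$.
\end{enumerate}
In particular, the limits \eqref{Lim} exist and are finite for all bounded $\xi$ if and only if $\Theta(1)<\infty$ almost surely.
\end{theorem}

The expressions in (i) are rearrangements of Christiansen's formulas; what is new is their range of validity. The condition in (i) holds almost surely if $\E[(1+|\xi|)N_T]<\infty$. It also holds for every integrable $\xi$, with no moment assumption on $N_T$, if each $N^M_T$ is bounded. This is the situation in Christiansen \& Furrer (2021), where each state is visited at most once. Theorem \ref{Jump} does not assert that $F$ and $B$ are integrable. If $\E[N_T]<\infty$ and $\xi$ is bounded, they are infinitesimal martingales by Theorem \ref{Main}.

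For the proof we need a variant of Christiansen's Proposition 4.4. A \emph{sojourn} in $M$ is a maximal interval of positive length on which $J=M$. Let $C^M_I:=\{J=M\text{ on }I\}$.

\begin{lemma}\label{Lower}
For almost every $\omega$ and each sojourn $S$ of $J(\omega)$ in $M$, there are two events of positive $P_M(\omega)$-probability such that $C^M_I$ contains one of them for every sufficiently short interval $I\subseteq S$.
\end{lemma}

\begin{proof}
For a probability measure $Q$, an event $G$ and an extended real random variable $U$, the set of $\omega\in G$ with $Q(G\cap\{U\le U(\omega)\})=0$ is a $Q$-null set. We apply this under $P(\,\cdot\,|\zeta_M=z)$ to $G=\{J_r=M\}$ with $r$ rational. For $U$ we take the starting time of the sojourn containing $r$, and minus its exit time, which is $\infty$ if there is no exit. Integration over $z$ shows that for almost every $\omega$ and all rational $r\in S$, the events $C^M_{S\cap[0,r]}$ and $C^M_{S\cap[r,T]}$ have positive $P_M(\omega)$-probability. Choose rationals $r_1<r_2$ in $S$. Every $I\subseteq S$ shorter than $r_2-r_1$ lies in $[0,r_2]$ or in $[r_1,T]$.
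\end{proof}

\begin{proof}[Proof of Theorem \ref{Jump}]
It suffices to treat $t=T$. As in Christiansen's Proposition 4.2, we use that $\E_{s,t}\xi=\E[\xi\one_C|\mathcal K]/P(C|\mathcal K)$ on $C$ whenever $C\in\G_{[s,t]}$ and the traces of $\G_{[s,t]}$ and $\mathcal K$ on $C$ coincide. In particular $Y_t=\E_t\xi$. By Lemma \ref{Lower} and dominated convergence, $Y$ is almost surely c\`adl\`ag. For fixed $\omega$ and small mesh, each interval $[s,t]$ of the partition either has exactly one jump in $(s,t]$ or lies in a sojourn.

\emph{Intervals with a jump.} Let $\tau=\tau^{MM'}$ and $\mathcal K:=\sigma(\tau,\zeta_{M\cup M'})$. Let $C_n$ be the event that $\tau\le T$ and that $\tau$ is the only jump in the interval $(s,t]$ of the $n$-th partition containing it. On $C_n$ we have $\E_{s,t}\xi=\E[\xi\one_{C_n}|\mathcal K]/P(C_n|\mathcal K)$. Since $\one_{C_n}\to\one_{\{\tau\le T\}}$, this tends to $\hat\xi_\tau$ almost surely. These intervals therefore produce the integrals with respect to $N$, which are finite sums.

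\emph{Intervals in a sojourn.} Fix $\omega$ and a sojourn $S$ in $M$. Let $Q:=P_M(\omega)$, and let $S'$ be $S$ without its left end point. For $I=[s,t]\subseteq S$ put $c_I:=\E_Q[\xi|C^M_I]$ and $X_I:=\{J_s=M\}\setminus C^M_I$. Then
\begin{align}\label{Soj}
D_I\xi(\omega)=c_I-\E_Q[\xi|J_s=M]=\E_Q\bigg[\frac{(c_I-\xi)\one_{X_I}}{Q(J_s=M)}\bigg].
\end{align}
By Lemma \ref{Lower}, the denominators stay away from zero and the $c_I$ stay bounded. We sum over $I\subseteq S$ inside $\E_Q$. For a fixed value of the integration variable and small mesh, the intervals with $\one_{X_I}=1$ correspond one to one to the exits from $M$ at times $u\in S'$. As $I$ shrinks to $u$ with $s<u\le t$, we have $c_I\to c_M(u)$ and $Q(J_s=M)\to Q(J_{u-}=M)$.

The sum is dominated by a constant multiple of $(1+|\xi|)N^M(S')$. The $Q$-expectation of this variable is the contribution of $S$ to $\Theta(1+|\xi|)$. Dominated convergence gives the formula for $F$. The formula for $B$ follows in the same way, with $\{J_t=M\}$ in place of $\{J_s=M\}$, because $\bar N^M(S')\le N^M(S')+1$. Equation \eqref{Rep} follows from \eqref{FB}. This proves (i).

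In case (ii) we have $\xi N^M(S')\le1$, so the terms with $\xi$ in \eqref{Soj} have a bounded sum. By Lemma \ref{Lower}, $c_I\ge\E_Q[\xi\one_{C^M_I}]$ stays away from zero. Fatou's lemma gives $\liminf\sum_IQ(X_I)\ge\E_Q[N^M(S')]$, which is infinite for at least one of the finitely many sojourns. In case (iii) the terms with $c_I$ have a bounded sum, while $\liminf\sum_I\E_Q[\xi\one_{X_I}]\ge\E_Q[\xi N^M(S')]$ is infinite for at least one sojourn.
\end{proof}

\section{Examples}

We first compute $F$ for Example \ref{ExWindow}. The other three examples mark the limits of the theory.

\begin{example}[Brownian information]
Let $\F$ be generated by a Brownian motion $W$. Let $\G$ be as in Example \ref{ExWindow}, or let $\G_t=\sigma(W_t)$. Theorem \ref{Main} applies with $H=0$ to every square-integrable $\xi=\E[\xi]+\int_0^T\phi_u\,\d W_u$. Since $\G_{[s,u]}=\G_s\vee\sigma(W_v-W_s:s\le v\le u)$, It\^o's representation theorem and isometry in the local filtration give $D_{[s,t]}\xi=\int_s^t\E_{s,u}[\phi_u]\,\d W_u$. By the zero-one law for Brownian motion and for the Brownian bridge, $\G_{[s,u]}$ decreases to $\G_u$ as $s\uparrow u$. Reverse martingale convergence yields
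\begin{align*}
F_t=\int_0^t\E[\phi_u|\G_u]\,\d W_u.
\end{align*}
So $F$ is the gain from the full-information hedge projected onto the admissible information, and $-B$ is the part of the value change that this strategy misses.
\end{example}

\begin{example}[Claims without a representation]\label{ExNo}
Let $T=1$. Let $K$ take values in $\mathbb N_0$, with $P(K=0)=1/2$ and $P(K=n)$ proportional to $n^{-p}$ for $n\ge1$. Fix times $0=b_0<a_1<b_1<a_2<\cdots$ increasing to $1$, and split $\mathbb N$ into consecutive blocks of sizes $1,2,3,\dots$. Let the marks be constant. Put $(\tau_i,\sigma_i):=(a_i,b_i)$ if $i$ lies in block number $K$, and $\tau_i:=\sigma_i:=\infty$ otherwise. Then $N_1=2K$. We consider claims $\xi=f(K)$ in two cases:
\begin{enumerate}[(a)]
\item $p=2$ and $\xi=\one_{\{K>0\}}$, a bounded claim;
\item $p=3$ and $\xi=K$, so that both $\xi$ and $N_1$ are integrable.
\end{enumerate}
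Suppose that \eqref{Rep} holds for some IF-martingale $F$ and some IB-martingale $B$. On an interval where $\G$ decreases, every increment $F_t-F_s$ is $\G_s$-measurable, so Definition \ref{DefIM} forces $F$ to be constant there. Likewise $B$ is constant where $\G$ increases. Here $\G$ increases on $[b_{j-1},a_j]$, decreases on $[a_j,b_j]$, and is trivial at each $b_j$. Hence
\begin{align*}
F_{b_i}-F_0=\sum_{j\le i}(\E_{a_j}\xi-\E[\xi]),
\end{align*}
where $\G_{a_j}=\sigma(\{K=m\})$ for $j$ in block $m$. If $i$ is the last index of block $n$, then $F_1-F_{b_i}$ is constant on $\{K\le n\}$, which is an atom of $\G_{[b_i,1]}$. The values of $F_1-F_0$ on $\{K=n\}$ and on $\{K=0\}$ therefore differ by
\begin{align*}
n\big(f(n)-\E[\xi|K\ne n]\big).
\end{align*}
This is at least $n/2$ in case (a) and asymptotic to $n^2$ in case (b). In both cases $F_1-F_0$ has expectation $+\infty$, a contradiction.

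Case (b) satisfies all assumptions of Theorem 6.1 in Christiansen (2021). On $\{K=0\}$ we have $\Theta(\xi)=\E[K^2]=\infty$, and the compensator terms in that theorem diverge at $t=1$. The cause is that $J$ can return to the empty set arbitrarily often.
\end{example}

\begin{example}[Forgotten volatility]
Let $\G_t=\sigma(\kappa W_t)$, where $\kappa$ is uniform on $\{1,2\}$ and independent of the Brownian motion $W$. Let $\xi=\one_{\{\kappa=1\}}$. The quadratic variation reveals $\kappa$ on every interval, so the first sum in \eqref{Lim} equals $\sum_k(\xi-\E_{t_k}\xi)$. It diverges almost surely, because $t\mapsto\E_t\xi$ is continuous on $(0,T]$ with values in $(0,1)$. Some bound on recall is thus needed even when $\G$ is generated by a continuous martingale.
\end{example}

\begin{example}[Bounded energy is not enough]\label{ExEnergy}
By the identity in \eqref{e}, convergence of \eqref{Lim} in $L^1$ for bounded $\xi$ forces $\sum_I\|D_I\xi\|^2$ to stay bounded. The converse fails, even if this bound holds for all bounded $\xi$ and all partitions.

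Let $T=1$ and let $\tau$ be uniform on $(0,1)$. Let $V$ and $\epsilon_{3n},\epsilon_{3n+1}$, $n\ge0$, be fair signs, independent of each other and of $\tau$, and put $\epsilon_{3n+2}:=V\epsilon_{3n}\epsilon_{3n+1}$. Let $\G_t:=\sigma(\tau,X_t)$, where $X_t:=\epsilon_j$ in the window $[\tau-2^{-j},\tau-2^{-j-1})$ and $X_t:=0$ for $t\ge\tau$.

Let $|\xi|\le1$ and $I=[s,t]$, and condition on $\tau$. If $\tau\le s$, then $D_I\xi=0$. The case $s<\tau\le2t-s$ has probability at most $2(t-s)$. In the remaining case $I$ meets at most two windows. Then $D_I$ is zero or the projection onto the span of $\epsilon_{j+1}$ and $\epsilon_j\epsilon_{j+1}$, and each $j$ occurs for at most one interval of a partition. All these variables are orthonormal, so Bessel's inequality gives $\sum_I\|D_I\xi\|^2\le3$.

For $\xi=V$ we have $D_IV=V$ if $I$ meets the three windows $3n,3n+1,3n+2$ for some $n$, and $D_IV=0$ otherwise. Take the equidistant partition with mesh $8^{-l}$, and let $\tau>8^{-l}$. Almost surely the interval containing $\tau$ meets such a triple. The preceding interval does so exactly when the fractional part of $8^l\tau$ is at most $1/4$, and no other interval does. Thus $\sum_ID_IV$ equals $2V$ if the $(l+1)$-th octal digit of $\tau$ is $0$ or $1$, and equals $V$ otherwise. These sums do not converge in probability.
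\end{example}

\section*{References}

{\small
\begin{list}{}{\leftmargin1cm\itemindent-1cm\itemsep0cm}

\item Ankirchner, S., Dereich, S., Imkeller, P., 2006. The Shannon information of filtrations and the additional logarithmic utility of insiders. Annals of Probability 34, 743--778.

\item Ankirchner, S., Dereich, S., Imkeller, P., 2007. Enlargement of filtrations and continuous Girsanov-type embeddings. In: S\'eminaire de Probabilit\'es XL. Springer.

\item Christiansen, M.C., 2021. Time-dynamic evaluations under non-monotone information generated by marked point processes. Finance and Stochastics 25(3). Preprint version: A martingale concept for non-monotone information in a jump process framework, arXiv:1811.00952.

\item Christiansen, M.C., Furrer, C., 2021. Dynamics of state-wise prospective reserves in the presence of non-monotone information. Insurance: Mathematics and Economics 97. arXiv:2003.02173.

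\item Dellacherie, C., Meyer, P.-A., 1982. Probabilities and Potential B: Theory of Martingales. North-Holland.

\item F\"ollmer, H., 1985. An entropy approach to the time reversal of diffusion processes. In: Stochastic Differential Systems, Lecture Notes in Control and Information Sciences 69. Springer.

\item Lyons, T.J., Zheng, W., 1988. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. Ast\'erisque 157--158, 249--271.

\item Pardoux, \'E., Peng, S., 1994. Backward doubly stochastic differential equations and systems of quasilinear SPDEs. Probability Theory and Related Fields 98, 209--227.

\item Tsirelson, B., 2004. Scaling limit, noise, stability. In: Lectures on Probability Theory and Statistics, Lecture Notes in Mathematics 1840. Springer. arXiv:math/0301237.

\item Yor, M., 1985. Entropie d'une partition, et grossissement initial d'une filtration. In: Grossissements de filtrations: exemples et applications, Lecture Notes in Mathematics 1118. Springer.

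\end{list}}

\end{document}
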